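\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\vci}{\textsc{Vertex Cover Interdiction}\xspace}
\newcommand{\bvci}{\textsc{Bipartite Vertex Cover Interdiction}\xspace}
\newcommand{\colsub}{\textsc{ColSub}}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\title{Vertex Cover Interdiction beyond Bipartite Graphs\\ and Exhaustive Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-vertex graph, a vertex set $B$ and integers $t$ and $k$, the vertex cover interdiction problem asks for at most $t$ vertices of $B$ that meet every vertex cover of size at most $k$. Let $\ell$ be $k$ minus the matching number. Ito, Kakimura, Kamiyama, Kobayashi and Okamoto proved that in a bipartite graph every minimal solution has at most $2\ell+2$ vertices, which gives an $n^{2\ell+O(1)}$-time algorithm.
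We prove that this bound holds in every graph. It even holds, and is tight, with $\ell$ replaced by the excess $\lambda\le\ell$ of $k$ over the fractional vertex cover number.
We then improve on enumeration. For bipartite graphs, we lower the exponent from $2\ell$ to $\ell$ deterministically, and to $0.174\ell+o(\ell)$ with randomization, or to $0.146\ell+o(\ell)$ by a recent treewidth bound. For general graphs, the problem contains the detection of $(\lambda+2)$-cliques, and it has a randomized reduction to counting $(2\lambda+2)$-cliques modulo two. In both cases it is $\mathsf{W}[1]$-complete under randomized reductions.
\end{abstract}

\section{Introduction}

An instance of the vertex cover interdiction problem consists of a graph $G=(V,E)$ on $n$ vertices, a set $B\subseteq V$, and integers $t$ and $k$. The task is to choose at most $t$ vertices of $B$ so that every vertex cover of size at most $k$ contains a chosen vertex. In other words, an attacker forbids a few vertices in order to push the cost of covering the edges above the budget $k$.

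The problem is $\Sigma_2^p$-complete~\cite{GW}. Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{IKKKO} showed that it is $\mathsf{NP}$-complete on bipartite graphs, and they studied the parameter $\ell=k-\mu(G)$, where $\mu(G)$ is the matching number. Their structural theorem says that, in a bipartite graph, every minimal solution has at most $2\ell+2$ vertices. Trying all sets of this size takes $n^{2\ell+O(1)}$ time. They also proved $\mathsf{W}[1]$-hardness, by encoding the $p$-clique problem with $\ell=p^2-p-1$. This raises two questions. Is bipartiteness needed? How large must the exponent of $n$ be?

Our first result is that bipartiteness is not needed. Let $\lp(G)$ be the fractional vertex cover number and let $\lambda=k-\lp(G)$. Then $\lambda\le\ell$, with equality for bipartite graphs. We prove that every minimal solution in every graph has at most $2\lambda+2$ vertices (Theorem~\ref{thm:size}), and that this is tight for each value of $\lambda$. Hence the problem is in $\mathsf{XP}$ on all graphs. A remark in \cite[Section~4.2]{IKKKO} asserts that their bound fails for non-bipartite graphs. The example given there is miscounted, as we explain in Section~\ref{sec:size}.

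Our second result is that enumeration is far from optimal on bipartite graphs. A short flow argument halves the exponent (Theorem~\ref{thm:det}). With randomization, we reduce the problem to counting patterns with at most $\ell+1$ edges, and we obtain the running time
\[
2^{O(\ell\log\ell)}\,n^{\gamma\ell+o(\ell)}
\]
(Theorem~\ref{thm:bip}). Here $\gamma$ bounds the ratio of treewidth to number of edges. One may take $\gamma=13/75<0.174$ by~\cite{SS}, or $\gamma=7/48<0.146$ by the preprint~\cite{Gaspers}. Conversely, the problem contains the detection of every connected regular bipartite pattern with $\ell+1$ edges (Theorem~\ref{thm:hardbip}). Under the Satisfiability Hypothesis, the exponent therefore cannot be lowered to $O(\ell^{1-\varepsilon})$ (Corollary~\ref{cor:sh}).

Our third result is that cliques play the same role for general graphs. The problem contains the detection of $(\lambda+2)$-cliques (Theorem~\ref{thm:hardgen}), and it has a randomized reduction to counting $(2\lambda+2)$-cliques modulo two (Theorem~\ref{thm:gen}). This gives the exponent $2\omega\lambda/3+O(1)$, where $\omega$ is the matrix multiplication exponent. The same construction shows that the problem is $\mathsf{W}[1]$-complete under randomized reductions, despite its $\exists\forall$ definition.

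We do not determine the exact exponent. Our lower bounds concern detecting patterns, while our fastest algorithms count them and use randomness. For general graphs, the two clique sizes also differ by a factor of about two.

\paragraph*{Related Results}
The closest predecessor of Theorem~\ref{thm:size}, apart from~\cite{IKKKO}, comes from kernelization. A \emph{blocking set} is a vertex set contained in no minimum vertex cover. Hols and Kratsch~\cite[Theorem~3]{HK} proved that minimal blocking sets have at most $2(\tau(G)-\lp(G))+2$ vertices, where $\tau(G)$ is the vertex cover number, and that this is tight. Applied to the neighborhood of a solution, their theorem gives the case $k=\tau(G)$ of ours. Our proof handles all $k$ by a variant of the exchange argument of Nemhauser and Trotter~\cite{NT}. Transversals of the minimum vertex covers of bipartite graphs were studied earlier by Bentz et al.~\cite{Bentz}.

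Our randomized algorithms combine several known ideas. The encoding of matchings by generic matrices is due to Edmonds~\cite{Edmonds}. Kratsch and Wahlstr\"om~\cite{KW} used generic matrices, with tensor products for pairs, to compress vertex cover above the matching number; the quadratic equations of Section~\ref{sec:gen} are in the same spirit. Curticapean, Dell and Marx~\cite{CDM} counted subgraphs by expanding the count into homomorphism counts and bounding treewidth by the number of edges. We treat a sum of determinants in this way. The hardness of sparse patterns is due to Marx~\cite{Marx}, and we use it in the form given in~\cite{KMPS}.

\section{Preliminaries}

Graphs are finite, simple and undirected, and $[m]=\{1,\dots,m\}$. The open neighborhood of a vertex set $X$ is $N(X)$. As in~\cite{IKKKO}, $\C(G,k)$ is the family of vertex covers of $G$ with at most $k$ vertices, and a \emph{hitting set} of this family is a set that meets all its members. ``Minimal'' refers to inclusion.

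\begin{tcolorbox}[colback=white,sharp corners]
\begin{description}
\item[Problem:] \vci
\item[Input:] A graph $G=(V,E)$, integers $t,k\ge0$, and a set $B\subseteq V$
\item[Question:] Does $B$ contain a hitting set of $\C(G,k)$ with at most $t$ vertices?
\end{description}
\end{tcolorbox}

The restriction to bipartite $G$ is \bvci. We may assume $k\le n=|V|$. A set containing two adjacent vertices is always a hitting set. For an independent set $X$,
\begin{equation}\label{eq:nbr}
X\text{ is a hitting set}\iff\text{no member of $\C(G,k)$ contains $N(X)$.}
\end{equation}
Indeed, a cover disjoint from $X$ contains $N(X)$, and a cover containing $N(X)$ remains a cover when $X$ is removed from it.

A \emph{fractional cover} is a vector $y\in[0,1]^V$ with $y_u+y_v\ge1$ for all $\{u,v\}\in E$. Its weight is $|y|=\sum_v y_v$. The minimum weight $\lp(G)$ is attained by a vector in $\{0,\frac12,1\}^V$~\cite{NT}. We have $\mu(G)\le\lp(G)\le\tau(G)$, with equality throughout for bipartite graphs. Our parameters are
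\[
\ell=k-\mu(G)\qquad\text{and}\qquad\lambda=k-\lp(G).
\]
If $\lambda<0$, the empty set is a solution, so we assume $\lambda\ge0$. Note that $2\lambda$ is an integer.

We compare interdiction with the following problem for a pattern graph $H$. Its variant $\oplus\colsub(H)$ asks for the parity of the number of valid choices.

\begin{tcolorbox}[colback=white,sharp corners]
\begin{description}
\item[Problem:] $\colsub(H)$
\item[Input:] A graph $G'$ whose vertices are partitioned into classes $U_a$, $a\in V(H)$
\item[Question:] Can one choose $u_a\in U_a$ for each $a$ so that $\{u_a,u_b\}\in E(G')$ whenever $\{a,b\}\in E(H)$?
\end{description}
\end{tcolorbox}

We use the following known results.
\begin{description}
\item[(F1)] In $2.3146^{\lambda}n^{O(1)}$ time, one can find a minimum vertex cover of $G$ or conclude that $\tau(G)>k$~\cite{LNRRS}.
\item[(F2)] If the nonzero entries of a matrix are algebraically independent, then its rank is the matching number of the bipartite graph formed by these entries~\cite{Edmonds}.
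\item[(F3)] A graph with at most $e$ edges and $O(e)$ vertices has treewidth at most $\gamma e+o(e)$. This holds for $\gamma=13/75$~\cite{SS}. It holds for $\gamma=7/48$ by the computer-assisted result \cite[Corollary~1.4]{Gaspers}.
\end{description}
We write $\omega$ for any constant such that $n\times n$ matrices over fields of characteristic two can be multiplied with $O(n^\omega)$ operations. Our randomized algorithms reject every no-instance, and they accept every yes-instance with probability at least $1/2$.

\section{Minimal Hitting Sets in General Graphs}\label{sec:size}

In this section, we remove bipartiteness from the structural theorem of~\cite{IKKKO}.

\begin{theorem}\label{thm:size}
Let $G$ be any graph and let $k\ge\lp(G)$ be an integer. Every minimal hitting set of $\C(G,k)$ has at most $2(k-\lp(G))+2$ vertices.
\end{theorem}

The example proposed in \cite[Section~4.2]{IKKKO} against such an extension is a disjoint union of copies of a six-vertex graph, with $k=\mu(G)=\tau(G)$. Each copy has minimal hitting sets of size two, and these sizes are added up there. However, a set hits all minimum covers of a disjoint union as soon as it does so in one component. The minimal hitting sets of that example thus have two vertices.

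\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $X$ be a minimal hitting set. We may assume $|X|\ge2$. By minimality, for every $x\in X$ there is $C_x\in\C(G,k)$ with $C_x\cap X=\{x\}$.

For $Y\subseteq X$, call a fractional cover $y\in\{0,\frac12,1\}^V$ \emph{admissible for $Y$} if $y=0$ on $Y$ and $y\le\frac12$ on $X$. The upper bound on all of $X$ is what makes the following exchange work.

\begin{claim}\label{clm:step}
Let $x\in Y\subseteq X$, and let $y$ be admissible for $Y$. Then some vector $y'$ that is admissible for $Y\setminus\{x\}$ satisfies $|y'|\le|y|-\frac12$.
\end{claim}

\begin{proof}
Let $V_0$ and $V_1$ be the sets on which $y$ is $0$ and $1$, respectively. Put $C'=(C_x\setminus V_0)\cup V_1$. An edge with an end in $V_0$ has its other end in $V_1$, and every other edge keeps its ends in $C_x$. So $C'$ is a vertex cover. It is disjoint from $X$, because $x\in V_0$ and $V_1\cap X=\emptyset$. Since $X$ is a hitting set, $|C'|>k\ge|C_x|$. That is,
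\begin{equation}\label{eq:exchange}
|V_1\setminus C_x|\ge|V_0\cap C_x|+1.
\end{equation}

Let $y'$ equal $\frac12$ on $(V_1\setminus C_x)\cup(V_0\cap C_x)$, and let it equal $y$ elsewhere. If $y'_u=0$, then $u\in V_0\setminus C_x$. Every neighbor of $u$ then lies in $V_1\cap C_x$ and keeps the value $1$. Hence $y'$ is a fractional cover. It is at most $\frac12$ on $X$, and it vanishes on $Y\setminus\{x\}\subseteq V_0\setminus C_x$. Finally, \eqref{eq:exchange} gives $|y'|\le|y|-\frac12$.
\end{proof}

Choose distinct $x',x''\in X$. The average of the characteristic vectors of $C_{x'}$ and $C_{x''}$ is admissible for $X\setminus\{x',x''\}$ and has weight at most $k$. Applying Claim~\ref{clm:step} to the elements of this set one after another, we obtain a fractional cover of weight at most $k-(|X|-2)/2$. This weight is at least $\lp(G)$, which proves the theorem.
\end{proof}

\begin{corollary}\label{cor:xp}
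\vci can be solved deterministically in $2.3146^\lambda n^{2\lambda+O(1)}$ time. In particular, it can be solved in polynomial time whenever $k-\mu(G)$ is bounded.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:size}, it suffices to test all $X\subseteq B$ with $|X|\le\min\{t,2\lambda+2\}$. A set that is not independent is a hitting set. By \eqref{eq:nbr}, an independent set $X$ is a hitting set if and only if $\tau(G-N(X))>k-|N(X)|$. Since $\lp(G-N(X))\ge\lp(G)-|N(X)|$, this can be decided in $2.3146^\lambda n^{O(1)}$ time by (F1).
\end{proof}

The bound of Theorem~\ref{thm:size} is attained for every $\lambda$. One may also ask whether $\lp(G)$ can be replaced by the larger lower bound $2\lp(G)-\mu(G)$ on $\tau(G)$, above which vertex cover is still fixed-parameter tractable~\cite{GP}. No linear bound holds in that case. The first example below is the clique, as for blocking sets, and the second imitates a standard $\tau$-critical $3$-uniform hypergraph (see~\cite{GLT}).

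\begin{proposition}\label{prop:tight}
For every integer $q\ge2$, there are pairs $(G,k)$ with each of the following properties.
\begin{enumerate}
\item[\textup{(a)}] $2(k-\lp(G))+2=q$, and $\C(G,k)$ has a minimal hitting set of size $q$.
\item[\textup{(b)}] $k-(2\lp(G)-\mu(G))=q-2$, and $\C(G,k)$ has a minimal hitting set of size $\binom{q+1}{2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a graph $F$ and $Y\subseteq V(F)$, obtain $G$ by attaching a path $v,x_v,\hat x_v$ to each $v\in Y$. This raises both $\mu$ and $\lp$ by $|Y|$. For $Y'\subseteq Y$, the least size of a cover of $G$ avoiding $\{x_v\mid v\in Y'\}$ is $|Y|$ plus the least size of a cover of $F$ containing $Y'$. In both parts, the hitting set is $\{x_v\mid v\in Y\}$.

For (a), take $F=K_q$, $Y=V(F)$ and $k=2q-1$. Then $\lp(G)=3q/2$, and a cover of $F$ of size $q-1$ can contain any proper subset of $Y$.

For (b), let $F$ have an edge $\{a_i,p_i\}$ for each $i\in[q]$. For each pair $\{i,j\}$, add a new triangle, join one of its vertices to $a_i$ and another to $a_j$, and call the third $g_{ij}$. Then $\mu(F)=q+\binom q2$ and $\lp(F)=q+\frac32\binom q2$, so $2\lp(F)-\mu(F)$ equals $L=q+2\binom q2$. Let $Y$ consist of all $p_i$ and $g_{ij}$, and let $k=|Y|+L+q-2$.

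A cover of $F$ that contains $Y$ and omits exactly $h$ of the vertices $a_i$ has size at least $L+(q-h)+\binom h2\ge L+q-1$. If $g_{ij}$ is not required, omitting $a_i$ and $a_j$ gives a cover of size $L+q-2$. If $p_i$ is not required, omitting $p_i$ and one $a_j$ with $j\ne i$ gives the same size.
\end{proof}

\section{Faster Algorithms}

Section~\ref{sec:det} gives a deterministic speedup for bipartite graphs. Section~\ref{sec:matrix} shows how to search for a solution once the hitting property is expressed by a suitable determinant. Sections~\ref{sec:bip} and~\ref{sec:gen} construct such determinants for bipartite and for general graphs.

\subsection{A Deterministic Algorithm for Bipartite Graphs}\label{sec:det}

We use the dual formulation of \cite[Section~4.1]{IKKKO}: in a bipartite graph, $X$ is a hitting set of $\C(G,k)$ if and only if there is a multiset of $k+1$ edges in which every vertex outside $X$ has degree at most one.

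\begin{theorem}\label{thm:det}
\bvci can be solved deterministically in $n^{\ell+O(1)}$ time.
\end{theorem}

\begin{proof}
Let $X$ be a solution. The multisets above are the integral flows of value $k+1$ in the usual matching network, with unbounded capacity at the vertices of $X$. One of them therefore arises from a maximum matching by $\ell+1$ unit augmentations. Each augmentation raises two degrees by one and changes no other degree. So at most $\ell+1$ vertices reach degree three or more.

Enumerate all $X'\subseteq B$ with $|X'|\le\ell+1$. For each $X'$, consider the multisets of $k+1$ edges with degrees at most one outside $B$ and at most two on $B\setminus X'$. If there is one, find one with the fewest vertices of degree two in $B\setminus X'$. This is a minimum-cost flow problem, in which the second unit through such a vertex costs one. These vertices together with $X'$ form a hitting set. When $X'$ is the set of vertices of degree at least three above, this hitting set has at most $|X|$ vertices.
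\end{proof}

\subsection{Matrix Formulation}\label{sec:matrix}

If $\tau(G)>k$, $t\le1$ or $B=\emptyset$, then (F1) and the test in Corollary~\ref{cor:xp} solve the instance in $2.3146^\lambda n^{O(1)}$ time. If $t\ge2$ and $B$ contains an edge, the answer is yes. For the rest of this section, we thus assume that $\tau(G)\le k$, that $t\ge2$, and that $B$ is nonempty and independent. Put
\[
m=\min\{t,2\lambda+2\},\qquad r=k+1-\tau(G)\ge1.
\]
For $\x=(x_1,\dots,x_m)\in B^m$, we write $X$ for the set of its entries. We call $\x$ \emph{good} if $X$ is a hitting set. By Theorem~\ref{thm:size}, the answer is yes if and only if a good tuple exists.

A function of $\x$ is \emph{$1$-local} if it has the form $\sum_a g_a(x_a)$, and \emph{$2$-local} if it has the form $\sum_{a\le b}g_{ab}(x_a,x_b)$. Constants are $1$-local, and a product of two $1$-local functions is $2$-local.

A \emph{test matrix of order $\rho$} is a $\rho\times\rho$ matrix $\Lambda(\x)=\sum_{a\le b}\Lambda_{ab}(x_a,x_b)$ over a polynomial ring over $\F_2$ such that
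\begin{enumerate}
\item[(i)] $\det\Lambda(\x)$ is a nonzero polynomial if and only if $\x$ is good;
\item[(ii)] there are $(\rho n)^{O(1)}$ indeterminates, the entries have degree $O(n)$, and all matrices $\Lambda_{ab}(x,x')$ can be evaluated at a given point with $(\rho n)^{O(1)}$ field operations.
\end{enumerate}

\begin{lemma}\label{lem:sum}
Given a test matrix of order $\rho$, the instance can be solved by a randomized algorithm that computes at most $\rho!\,m^{2\rho}$ sums
\begin{equation}\label{eq:hom}
\sum_{\x\in B^m}\ \prod_{a\in[m]}w_a(x_a)\prod_{\{a,b\}\in E(H)}w_{ab}(x_a,x_b)
\end{equation}
and spends $(\rho n)^{O(1)}$ further time per sum. In each sum, $H$ is a graph on $[m]$ with at most $\rho$ edges, and the weights lie in $\F_{2^\kappa}$ with $\kappa=O(\log(\rho n))$. Each sum reduces to $\kappa^{m+|E(H)|}$ instances of $\oplus\colsub(H)$ on at most $mn$ vertices.
\end{lemma}

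\begin{proof}
With new indeterminates $\eta_{a,x}$, define
\[
\Phi=\sum_{\x\in B^m}\eta_{1,x_1}\cdots\eta_{m,x_m}\det\Lambda(\x).
\]
Different tuples have different monomials in $\eta$, so $\Phi\ne0$ if and only if a good tuple exists. The degree of $\Phi$ is $O(\rho n)$. Choose $\kappa$ so that $2^\kappa$ is at least twice this bound. We evaluate $\Phi$ at a uniformly random point over $\F_{2^\kappa}$ and accept if the value is nonzero. The Schwartz--Zippel lemma~\cite{Schwartz} gives the required error bound.

To evaluate $\Phi$, expand the determinant over permutations, and expand each of the $\rho$ factors of a term over the pairs $a\le b$. This gives at most $\rho!\,m^{2\rho}$ products of $\rho$ functions, each depending on at most two entries of $\x$. After factors with the same arguments are merged, the sum over $\x$ of each product, multiplied by the $\eta$-monomial, has the form \eqref{eq:hom}.

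For the last assertion, write each weight function as a combination of $\kappa$ functions with values in $\{0,1\}$, using a basis of $\F_{2^\kappa}$ over $\F_2$, and multiply out. Every resulting term is a product of basis elements times a sum \eqref{eq:hom} with weights in $\{0,1\}$. Such a sum is the answer to an instance of $\oplus\colsub(H)$.
\end{proof}

Both of our test matrices use an indeterminate $\alpha_{uv}$ for each edge $\{u,v\}$, indeterminates $\beta_{vja}$, and the $1$-local expressions
\[
\beta_{vj}(\x)=\sum_{a\,:\,v\in N(x_a)}\beta_{vja}\qquad(v\in V,\ j\in[r]).
\]
We have $\beta_{vj}(\x)\ne0$ if and only if $v\in N(X)$. For fixed $\x$, the nonzero $\beta_{vj}(\x)$ and the $\alpha_{uv}$ are algebraically independent, since they involve disjoint sets of indeterminates. Ranks are taken over the field $K$ of rational functions over $\F_2$ in the $\alpha_{uv}$ and $\beta_{vja}$.

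\subsection{A Randomized Algorithm for Bipartite Graphs}\label{sec:bip}

\begin{lemma}\label{lem:biptest}
If $G$ is bipartite, then there is a test matrix of order $\ell+1$.
\end{lemma}

\begin{proof}
Let $(V_1,V_2)$ be the bipartition and write $\mu=\mu(G)$. Here $r=\ell+1$. Obtain $G^+$ from $G$ by adding $r$ vertices adjacent to all of $N(X)\cap V_1$, and $r$ further vertices adjacent to all of $N(X)\cap V_2$. A cover of $G^+$ that misses a vertex of $N(X)$ contains $r$ new vertices and at least $\mu$ old ones, so it has more than $k$ vertices. A cover of $G$ that contains $N(X)$ also covers $G^+$. By \eqref{eq:nbr}, $\x$ is good if and only if $\tau(G^+)\ge k+1=\mu+r$.

The graph $G^+$ is bipartite. Let $W$ be its biadjacency matrix, with entry $\alpha_{uv}$ for an old edge and entry $\beta_{vj}(\x)$ between $v$ and the $j$th new vertex on the opposite side. All entries are $1$-local. By (F2) and K\H{o}nig's theorem, $\x$ is good if and only if $\rank W\ge\mu+r$.

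Let $A$ be the $\mu\times\mu$ submatrix on the vertices of a fixed maximum matching of $G$. It is nonsingular and does not depend on $\x$. Write
\[
W=\begin{pmatrix}A&W_{12}\\W_{21}&W_{22}\end{pmatrix},
\qquad S=(\det A)\,W_{22}-W_{21}\operatorname{adj}(A)\,W_{12}.
\]
The matrix $S$ is a nonzero multiple of the Schur complement of $A$, so $\rank W=\mu+\rank S$. Its entries are $2$-local and have degree at most $\mu+1$.

Put $\Lambda=RSR'$, where $R$ has $r$ rows, $R'$ has $r$ columns, and their entries are new indeterminates. If $\rank S<r$, then $\det\Lambda=0$. Otherwise, some specialization of $R$ and $R'$ selects a nonsingular $r\times r$ submatrix of $S$, so $\det\Lambda\ne0$. This proves (i). Property (ii) follows from the formula for $S$.
\end{proof}

\begin{theorem}\label{thm:bip}
\bvci can be solved by a randomized algorithm in $2^{O(\ell\log\ell)}n^{\gamma\ell+o(\ell)}$ time, with $\gamma$ as in \textup{(F3)}.

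Moreover, fix $\ell$ and suppose that $\oplus\colsub(H)$ can be solved in $O(n^c)$ time for every $H$ with at most $\ell+1$ edges. Then the instances with this $\ell$ can be solved in randomized time $n^{c+o(1)}+n^{O(1)}$, where the last exponent is an absolute constant.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sum} with $\rho=\ell+1$ and $m\le2\ell+2$. There are $2^{O(\ell\log\ell)}$ sums. By (F3), each graph $H$ has treewidth at most $\gamma\ell+o(\ell)$, and an optimal tree decomposition can be found in $2^{O(m)}$ time. The standard dynamic program over a decomposition of width $w$ computes \eqref{eq:hom} with $m^{O(1)}n^{w+1}$ field operations (see~\cite{CDM}). This proves the first statement. The second follows from the last assertion of Lemma~\ref{lem:sum}, since $\kappa^{m+\ell+1}=n^{o(1)}$ for fixed $\ell$.
\end{proof}

\subsection{A Randomized Algorithm for General Graphs}\label{sec:gen}

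In a general graph, the size of a vertex cover is no longer a rank. We express the hitting property instead as the unsolvability of quadratic equations in $O(\lambda)$ variables. Unsolvability is then turned into a rank condition by the following elementary case of Macaulay's degree bound~\cite{Macaulay}.

\begin{lemma}\label{lem:null}
Let $\mathcal Q\subseteq K[w_1,\dots,w_s]$ consist of linear forms and products of two linear forms. Then $\mathcal Q$ has no nonzero common zero in $K^s$ if and only if the ideal $\mathfrak a$ generated by $\mathcal Q$ contains all forms of degree $s+1$.
\end{lemma}

\begin{proof}
If $\mathfrak a$ contains every $w_i^{s+1}$, then the only common zero is $0$. We prove the converse by induction on $s$; the case $s=0$ is trivial. For $s\ge1$, some member of $\mathcal Q$ is nonzero, so $\mathfrak a$ contains a product $uv$ of nonzero linear forms. Apply the induction hypothesis to the restrictions of $\mathcal Q$ to the hyperplanes $u=0$ and $v=0$. It shows that every form of degree at least $s$ lies in both $\mathfrak a+(u)$ and $\mathfrak a+(v)$.

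Let $f$ be a form of degree $s+1$. As $\mathfrak a$ is homogeneous, $f\equiv ug\pmod{\mathfrak a}$ for a form $g$ of degree $s$. In turn, $g\equiv vh\pmod{\mathfrak a}$ for some $h$. Hence $f\equiv uvh\equiv0\pmod{\mathfrak a}$.
\end{proof}

\begin{lemma}\label{lem:gentest}
For every graph $G$, a test matrix of order at most $4^{2\lambda+1}$ can be constructed from a minimum vertex cover of $G$.
\end{lemma}

\begin{proof}
Let $C$ be a minimum vertex cover and let $I=V\setminus C$. Consider the following system in unknowns $y\in K^C$ and $z\in K^r$:
\begin{align}
\sum_{c\in N(i)}\alpha_{ic}\,y_c+\sum_{j=1}^r\beta_{ij}(\x)\,z_j&=0&&(i\in I),\label{eq:lin}\\
y_c\,y_{c'}&=0&&(c,c'\in C,\ \{c,c'\}\in E),\label{eq:quad}\\
y_c&=0&&(c\in C\cap N(X)).\label{eq:zero}
\end{align}

\begin{claim}\label{clm:system}
This system has a nonzero solution if and only if $\x$ is not good.
\end{claim}

\begin{proof}
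Suppose that $\x$ is not good. By \eqref{eq:nbr}, some $C'\in\C(G,k)$ contains $N(X)$. The set $J=C\setminus C'$ is independent and disjoint from $N(X)$. Setting $y_c=0$ for $c\notin J$ therefore satisfies \eqref{eq:quad} and \eqref{eq:zero}. It also satisfies \eqref{eq:lin} for every $i\in I\setminus C'$, because such an $i$ has no neighbor in $J$ and is not in $N(X)$. There remain
\[
|I\cap C'|=|C'|-|C|+|J|\le|J|+r-1
\]
homogeneous linear equations in $|J|+r$ unknowns. They have a nonzero solution.

Conversely, let $(y,z)$ be a nonzero solution, and let $J$ be the support of $y$. By \eqref{eq:quad} and \eqref{eq:zero}, $J$ is independent and disjoint from $N(X)$. The columns of \eqref{eq:lin} belonging to $J$ and to $z_1,\dots,z_r$ are linearly dependent. By (F2) and Hall's theorem, there are $J'\subseteq J$ and $Z\subseteq[r]$ such that the set $I'$ of rows with a nonzero entry in the corresponding columns satisfies $|I'|<|J'|+|Z|$.

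The set $C'=(C\setminus J')\cup I'$ is a vertex cover, since $J'$ is independent and $N(J')\cap I\subseteq I'$. Its size is at most $|C|+|Z|-1\le k$. As $C$ is minimum, $Z\ne\emptyset$, and so $N(X)\cap I\subseteq I'$. Also $N(X)\cap C\subseteq C\setminus J'$. Thus $C'$ contains $N(X)$, and $\x$ is not good.
\end{proof}

We now eliminate most of the unknowns. Take a maximum matching among the edges between $C$ and $I$. Let it cover $C_0\subseteq C$ and $I_0\subseteq I$, and put $d=|C\setminus C_0|$ and $s=d+r$.

\begin{claim}\label{clm:dim}
We have $s\le2\lambda+1$.
\end{claim}

\begin{proof}
By the deficiency form of Hall's theorem, some $J\subseteq C$ satisfies $|N(J)\cap I|=|J|-d$. Assign $\frac12$ to $J\cup(N(J)\cap I)$, assign $1$ to $C\setminus J$, and assign $0$ to the other vertices. This is a fractional cover of weight $\tau(G)-d/2$. Hence $d\le2(\tau(G)-\lp(G))$. Together with $r-1=k-\tau(G)\le2(k-\tau(G))$, this proves the claim.
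\end{proof}

Let $A$ be the $I_0\times C_0$ submatrix of the coefficient matrix of \eqref{eq:lin}. It is nonsingular and does not depend on $\x$. The solutions of the equations \eqref{eq:lin} with $i\in I_0$ are thus parameterized by the $s$ unknowns $y_c$ ($c\notin C_0$) and $z_j$. Set these unknowns equal to $(\det A)w_1,\dots,(\det A)w_s$. By Cramer's rule, every $y_c$ becomes a linear form in $w$ whose coefficients are $1$-local polynomials of degree at most $n$. The coefficients of each $z_j$ do not depend on $\x$.

After this substitution, the rest of the system consists of the following forms in $w$:
\begin{itemize}
\item the left-hand sides of \eqref{eq:lin} for $i\in I\setminus I_0$;
\item the products $y_cy_{c'}$ from \eqref{eq:quad};
\item for each $c\in C$ and $a\in[m]$, the form $y_c$ multiplied by the indicator of $c\in N(x_a)$.
\end{itemize}
The index set of this list does not depend on $\x$, and all coefficients are $2$-local of degree $O(n)$. By Claim~\ref{clm:system}, the forms have no nonzero common zero exactly when $\x$ is good.

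Let $M$ be the matrix with one row for each of the $\rho=\binom{2s}{s-1}\le4^s$ monomials of degree $s+1$ in $w$. Its columns are the coefficient vectors of all products of a listed form with a monomial that have degree $s+1$. By Lemma~\ref{lem:null}, $\rank M=\rho$ if and only if $\x$ is good. Put $\Lambda=MR$, where $R$ has $\rho$ columns and its entries are new indeterminates. As in Lemma~\ref{lem:biptest}, $\det\Lambda\ne0$ if and only if $\rank M=\rho$. The matrix $M$ has $\rho\,n^{O(1)}$ columns and its entries are obtained from $\det A$ and $\operatorname{adj}(A)$, so (ii) holds. Claim~\ref{clm:dim} bounds the order.
\end{proof}

\begin{theorem}\label{thm:gen}
\vci can be solved by a randomized algorithm in $f(\lambda)\,n^{2\omega\lambda/3+O(1)}$ time for a computable function $f$.

Moreover, fix $\lambda$ and suppose that $\oplus\colsub(K_{2\lambda+2})$ can be solved in $O(n^c)$ time. Then the instances with this $\lambda$ can be solved in randomized time $n^{c+o(1)}+n^{O(1)}$, where the last exponent is an absolute constant.
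\end{theorem}

\begin{proof}
By (F1) and Lemmas~\ref{lem:sum} and~\ref{lem:gentest}, it suffices to compute a number of sums \eqref{eq:hom} that depends only on $\lambda$. Following Ne\v{s}et\v{r}il and Poljak~\cite{NP}, split $[m]$ into three groups of size at most $\lceil m/3\rceil$. Each factor of \eqref{eq:hom} involves at most two groups. The sum is therefore the trace of a product of three matrices with at most $n^{\lceil m/3\rceil}$ rows and columns. Since $m\le2\lambda+2$, the first statement follows.

For the second, $\oplus\colsub(H)$ with $|V(H)|\le2\lambda+2$ reduces to $\oplus\colsub(K_{2\lambda+2})$: add singleton classes, and join two classes completely whenever they do not correspond to an edge of $H$. Now apply the last assertion of Lemma~\ref{lem:sum}.
\end{proof}

\begin{corollary}\label{cor:w1}
\vci parameterized by $\lambda$, and \bvci parameterized by $\ell$, are $\mathsf{W}[1]$-complete under randomized fixed-parameter reductions with one-sided error.
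\end{corollary}

\begin{proof}
Hardness is proved in~\cite{IKKKO} and again in Section~\ref{sec:hard}. For the other direction, choose a random point as in Lemma~\ref{lem:sum}. Output the values of all $\Lambda_{ab}(x,x')$ and the addition and multiplication tables of $\F_{2^\kappa}$, and ask whether some $\x$ has a nonzero determinant. No-instances are always mapped to no-instances, and yes-instances are mapped to yes-instances with probability at least $1/2$.

After reading the tables, a nondeterministic random access machine answers the new question by guessing $\x$ and making a number of further steps bounded in terms of $m$ and $\rho$. By the machine characterization of Chen, Flum and Grohe~\cite{CFG}, this problem is in $\mathsf{W}[1]$.
\end{proof}

\section{Lower Bounds}\label{sec:hard}

We complement Theorems~\ref{thm:bip} and~\ref{thm:gen} by two reductions, which share one construction. Let $F$ be a graph whose vertices are partitioned into groups $S_1,\dots,S_h$. Obtain $G$ from $F$ as follows. Attach a new neighbor $\hat v$ to each $v\in V(F)$. For each $i\in[h]$, add an edge $\{x_i,\hat x_i\}$ on two new vertices, and join $x_i$ to $\hat v$ for all $v\in S_i$. Let $B=\{x_1,\dots,x_h\}$. For $X\subseteq B$, let $F_X$ be the subgraph of $F$ induced by the groups $S_i$ with $x_i\in X$.

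\begin{lemma}\label{lem:gadget}
We have $\mu(G)=\tau(G)$. A set $X\subseteq B$ is a hitting set of $\C(G,\mu(G)+\ell)$ if and only if $\tau(F_X)\ge\ell+1$. If $F$ is bipartite with each group inside one side, then $G$ is bipartite.
\end{lemma}

\begin{proof}
The edges $\{v,\hat v\}$ and $\{x_i,\hat x_i\}$ form a perfect matching. A cover avoiding $X$ contains an end of each of these edges. It contains $\hat v$ for every $v\in V(F_X)$, and in addition a cover of $F_X$. So its size is at least $\mu(G)+\tau(F_X)$. To attain this size, take a minimum cover of $F_X$, add $\hat x_i$ and all $\hat v$ with $v\in S_i$ when $x_i\in X$, and add $x_i$ and all of $S_i$ when $x_i\notin X$. This proves the second assertion, and $X=\emptyset$ gives the first. For the third, put $x_i$ on the side of $S_i$, and put each hatted vertex opposite its partner.
\end{proof}

\begin{theorem}\label{thm:hardgen}
For every $p\ge2$, detecting a $p$-clique in an $n$-vertex graph reduces to \vci on a $4n$-vertex graph with $\lambda=\ell=p-2$.
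\end{theorem}

\begin{proof}
Let $F$ be the given graph, with singleton groups. Put $t=p$ and $k=\mu(G)+p-2$. A graph on at most $p$ vertices has vertex cover number at least $p-1$ only if it is $K_p$. By Lemma~\ref{lem:gadget}, the solutions correspond exactly to the $p$-cliques of $F$.
\end{proof}

\begin{theorem}\label{thm:hardbip}
Let $H$ be a connected $\Delta$-regular bipartite graph with $\ell+1$ edges. Then $\colsub(H)$ on $n$ vertices reduces to \bvci on $O(\Delta n)$ vertices with parameter $\ell$.
\end{theorem}

\begin{proof}
Let $G'$ with classes $U_a$ be the given instance. For each $u\in U_a$, the graph $F$ has a group consisting of the $\Delta$ vertices $(u,e)$, where $e$ ranges over the edges of $H$ at $a$. For $e=\{a,b\}$, $u\in U_a$ and $u'\in U_b$, join $(u,e)$ to $(u',e)$ if $\{u,u'\}\in E(G')$. Then $F$ is bipartite with each group inside one side. Put $t=|V(H)|$ and $k=\mu(G)+\ell$.

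By Lemma~\ref{lem:gadget} and K\H{o}nig's theorem, a set $X\subseteq B$ with $|X|\le t$ is a solution if and only if $F_X$ has a matching of size $\ell+1$. Now $F_X$ has $\Delta|X|\le\Delta t=2(\ell+1)$ vertices. So the condition says that $|X|=t$ and $F_X$ has a perfect matching. A valid choice for $\colsub(H)$ gives such a set $X$.

Conversely, let $X$ be a solution, and let it select $n_a$ vertices of $U_a$. For $e=\{a,b\}$, the vertices of $F_X$ with second coordinate $e$ are matched among themselves, so $n_a=n_b$. Since $H$ is connected and $\sum_an_a=|V(H)|$, every $n_a$ equals one. The perfect matching then shows that the selected vertices form a valid choice.
\end{proof}

Refutations of the Exponential Time Hypothesis have recently been announced (see~\cite{MIT}). We therefore use the weaker \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH}: for no $\varepsilon>0$ can CNF satisfiability on inputs of length $L$ be decided in $O(2^{L^{1-\varepsilon}})$ time.

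\begin{corollary}\label{cor:sh}
Under the Satisfiability Hypothesis, \bvci has no algorithm with running time $2^{O(\ell^c)}n^{O(\ell^{1-\varepsilon})}$, for any $c\ge1$ and $0<\varepsilon<1$. The randomized form of the hypothesis excludes such randomized algorithms.
\end{corollary}

\begin{proof}
We use the following consequence of \cite[Theorems~3.1 and~4.1]{KMPS}. Given a graph with $L$ vertices and edges in total, and an even $h$ with $6\le h\le L$, one can construct in $L^{O(1)}2^{O((L/h)\log h)}$ time an instance of $\colsub(H)$ that is positive if and only if the graph is $3$-colorable. Here $H$ is $3$-regular and bipartite with at most $h$ vertices, and each class has size $2^{O((L/h)\log h)}$.

Take $h=\Theta(L^{1/(2c)})$ and apply Theorem~\ref{thm:hardbip} to each component of $H$, so that $\ell<3h/2$. The assumed algorithm decides $3$-colorability in time
\[
2^{O(\sqrt L+Lh^{-\varepsilon}\log h)}=2^{O(L^{1-\varepsilon'})}
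\]
for some $\varepsilon'>0$. Since CNF satisfiability has a linear-size reduction to $3$-coloring, this contradicts the hypothesis.
\end{proof}

\end{document}
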